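\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\PA}{\mathrm{PoA}}
\newcommand{\PS}{\mathrm{PoS}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Recall Makes Competitive Selection Almost Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $k$ players who compete for items whose random values are revealed one at a time. Each player wants one item, ties are broken at random, and an item can be recalled as long as nobody has taken it. Let $\OPT$ be the expected sum of the $k$ largest values. Without recall, selfish players may collect only half of $\OPT$, and even a central planner may lose a fraction of order $1/\sqrt k$.

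We prove that with recall, for any horizon and any independent distributions, each player can secure $\OPT/(k+C)$ whatever the others do, where $C$ is an absolute constant. The prices of anarchy and stability are both $1+\Theta(1/k)$, and the lower bound holds for i.i.d.\ values. We also prove that recall is worth at least as much as coordination: for any joint law of the values, every equilibrium with recall does at least as well as the best central planner without recall. Finally, we find the exact price of anarchy for two players and independent values, which is about $1.078$, and for $k$ players and correlated values, which is $2-1/k$.
\end{abstract}

\section{Introduction}

\subsection{Context}
A prophet inequality compares a decision-maker who sees values one at a time with a prophet who sees them all. Suppose that the values are independent and that a rejected value is lost. With one pick, the best guarantee is half of the prophet's reward \cite{KS78}. With $k$ picks it is a fraction $1-\Theta(1/\sqrt k)$ \cite{HKS07,A14}.

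In hiring or housing markets, a rejected opportunity is often lost only because a competitor takes it. Gensbittel, Pizarro and Renault \cite{GPR} modelled this by a two-player game with \emph{full recall}, in which an item stays available until somebody selects it. If the players cooperated, they would wait until the end and match the prophet. Any loss therefore comes from their incentive to move before the others.

Their work raises two questions: how large can this loss be, and how much do competing players gain from recall? On the first, they obtain recursive formulas for the equilibrium payoffs and leave open the worst case for horizons longer than two. On the second, they show for two players and atomless i.i.d.\ values that recall improves on every symmetric equilibrium payoff without recall. Ezra, Feldman and Kupfer \cite{EFK21} studied $k$ players without recall, and listed deferred decisions among their open directions.

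\subsection{Our paper}
We answer both questions for any number of players, any horizon and non-identical distributions. Write $\OPT$ for the expected sum of the $k$ largest values.

\medskip\noindent{\bf Payoffs that a player can secure.}
Without recall a player can secure $\OPT/(2k)$, and this is tight even at equilibrium \cite{EFK21}. Our main result, Theorem~\ref{thm:main}, is that with recall and independent values he can secure
\[ \frac{\OPT}{k+C} \]
for an absolute constant $C$. However large the market is, competition thus destroys at most a constant number of individual shares. For correlated values he can still secure $\OPT/(2k-1)$.

\medskip\noindent{\bf Comparison of the two variants.}
Theorem~\ref{thm:comparison} shows that a player with recall can secure a $1/k$ share of what the best central planner obtains without recall. The worst equilibrium with recall is therefore at least as efficient as \emph{every strategy profile} without recall. Independence is not needed.

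\medskip\noindent{\bf Efficiency of equilibria.}
Theorem~\ref{thm:eff} shows that the rate $1/k$ is optimal, even for the best equilibrium and i.i.d.\ values. It also gives the exact price of anarchy for two players and for correlated values. In particular, the price of anarchy of the full recall game of \cite{GPR} is below $1.079$ for every horizon and every distribution. Table~\ref{tab} compares the worst cases.

\begin{table}[h]\centering
\begin{tabular}{|l|l|c|l|}\hline
Decision-makers & Values & Fraction of $\OPT$ & Reference\\\hline
selfish, no recall & independent & $1/2$ & \cite{EFK21}\\
planner, no recall & independent & $1-\Theta(1/\sqrt k)$ & \cite{HKS07,A14}\\
selfish, full recall & independent or i.i.d. & $1-\Theta(1/k)$ & Theorem~\ref{thm:eff}(a)\\
selfish, full recall & correlated & $k/(2k-1)$ & Theorem~\ref{thm:eff}(c)\\\hline
\end{tabular}
\caption{Worst-case welfare with $k$ picks.}\label{tab}
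\end{table}

In our $k$-player game, a player may name fallback items in case he loses a tie. Our two-player results do not use this option. For large $k$ it cannot simply be removed, as we show in Section~\ref{sec:single}. We do not optimize $C$, and the value given by our proof is large.

\subsection{Related literature}
\paragraph{Optimal stopping with competition.}
Competing employers were studied in the secretary problem by Immorlica, Kleinberg and Mahdian \cite{IKM06} and by Karlin and Lei \cite{KL15}. In the prophet setting without recall, \cite{GPR} proves a tight price of anarchy of $4/3$ for two players and two i.i.d.\ arrivals. Ezra, Feldman and Kupfer \cite{EFK21} show that breaking ties by a fixed ranking implements the optimal planner without recall. Contracting too early because of competition is known in economics as unraveling \cite{RX94}.

\paragraph{Optimal stopping with recall.}
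Besides \cite{GPR}, the closest work is the secretary game with deferred selections of Ezra, Feldman and Kupfer \cite{EFK20}. There the items come in uniformly random order, and a player's first goal is to finish ahead of his rivals. They find a strategy that wins with probability $1/k$ against any opponents. The resulting equilibrium collects a fraction $1-1/k$ of the optimum, and the order of this loss is tight. Their welfare proof uses the random order and the fact that equilibrium play depends only on ranks. Neither is available here, since the order of the distributions is arbitrary and players maximize their expected value.

We take from \cite{EFK20,EFK21} the idea of controlling all equilibria through what one player can secure. Our recursion \eqref{eq:V} is modelled on the two-player stage game of \cite{GPR}, and our proof of Theorem~\ref{thm:comparison} extends their comparison argument. The main new ingredient is the analysis of the loss in Section~\ref{sec:proofmain}.

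\subsection{Roadmap}
Section~\ref{sec:model} defines the games. Section~\ref{sec:results} begins with an example and then states the results on secured payoffs, on the comparison of the two variants and on efficiency. The proofs are in Section~\ref{sec:proofs}.

\section{Model}\label{sec:model}
There are $k$ players and $n$ periods. In period $t$ an item arrives and its value $X_t$ is publicly revealed. The values are nonnegative and integrable, and their joint law is known. A player receives at most one item, and his payoff is its value, or $0$ if he receives none.

For a finite multiset $R$ of nonnegative numbers, let $R[m]$ be its $m$-th largest element, with $R[m]=0$ if $m>|R|$. Let $T_m(R)=R[1]+\dots+R[m]$, and let $R^{(r)}$ be $R$ without its $r$ largest elements. We say that $R$ \emph{dominates} $R'$ if $R[m]\ge R'[m]$ for all $m$. The benchmark is $\OPT=\EE\,T_k(\{X_1,\dots,X_n\})$.

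\subsection{Description of the games}
\begin{enumerate}
\item {\bf Full recall case.} The \emph{pool} consists of the items that have arrived and have not been taken. After seeing $X_t$, the players who are still present simultaneously \emph{request} subsets of the pool. Requesting the empty set means passing. The players are then called in a fresh uniformly random order. A player who is called receives the best item of his request that is still in the pool, if there is one, and in that case he leaves. In period $n$ every present player requests the whole pool. Past requests and awards are public.

If requests before period $n$ are limited to one item and $k=2$, this is the game of \cite{GPR}.

\item {\bf No recall case.} The rules are the same, except that the pool in period $t$ contains only item $t$. Let $\ON$ be the largest expected sum obtained by a planner who picks at most $k$ items, each on its arrival. No strategy profile without recall has a sum of expected payoffs above $\ON$.

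\item {\bf Equilibrium notions.} We use Nash equilibria (NE) and subgame-perfect equilibria (SPE) in behavior strategies. The \emph{welfare} of a profile is the sum of the expected payoffs.
\end{enumerate}

\begin{definition}
A player can \emph{secure} $v$ if he has a strategy whose expected payoff is at least $v$ against all strategies of the other players, even correlated ones.
\end{definition}

If each player can secure $v$, then every NE has welfare at least $kv$. From now on the game has full recall unless we say otherwise.

\section{Results}\label{sec:results}

\subsection{Motivating example}\label{sec:example}
Take two players and $\pi\in(0,1)$. The first item has value $\pi$. It is followed by $n-1$ i.i.d.\ items with values in $\{0,1\}$, chosen so that at least one equals $1$ with probability $\pi$. A player who is left alone after period $1$ expects $\pi$. Hence there is an SPE in which both players request the first item, and its welfare is $2\pi$.

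The prophet gains an additional $1-\pi$ whenever at least two ones arrive. As $n\to\infty$, the probability of this event tends to
\[ \varphi(\pi)=\pi+(1-\pi)\ln(1-\pi). \]
So the ratio of $\OPT$ to the equilibrium welfare can approach $1+\kappa/2$, where
\[ \kappa=\max_{0<\pi<1}\frac{(1-\pi)\varphi(\pi)}{\pi}\approx0.156 . \]

The same effect suggests the rate for $k$ players. Suppose that the number of ones is $k$ plus a fluctuation of order $\sqrt k$. A shortage is shared among all the players, so it costs each of them about $1/\sqrt k$. A player thus accepts a discount of order $1/\sqrt k$ in exchange for certainty. Once about $\sqrt k$ players have done so, the risk of a shortage is gone, and the total loss is of order $1$. The difficulty is to show that such losses cannot accumulate as the market shrinks, whatever the distributions are.

\subsection{Payoffs that a player can secure}\label{sec:secure}
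A \emph{state} $(j,S,t)$ consists of a number $j\ge1$ of present players, a pool $S$, and a period $t\in\{0,\dots,n\}$ whose value has been revealed. For correlated values it also includes $X_1,\dots,X_t$, which we omit from the notation. Define $V_j(S,n)=T_j(S)/j$ and, for $t<n$,
\begin{equation}\label{eq:V}
V_j(S,t)=\min\Big\{\EE\big[V_j(S\cup\{X_{t+1}\},t+1)\mid X_1,\dots,X_t\big],\ B_j(S,t)\Big\},
\end{equation}
where $B_1=+\infty$ and, for $j\ge2$,
\[ B_j(S,t)=u+\frac{(S[1]-u)^+}{j},\qquad u=V_{j-1}(S^{(1)},t). \]
The first term of \eqref{eq:V} describes opponents who wait. The second describes opponents who all request the best item, when our player joins their lottery only if this benefits him.

\begin{proposition}\label{prop:secure}
In every state $(j,S,t)$, each present player can secure $V_j(S,t)$. Before period $n$, his strategy requests at most $j-1$ items.
\end{proposition}

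Our main theorem follows from comparing $V_k(\emptyset,0)$ with $\OPT$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $k$ and $n$, each player can secure
\begin{itemize}
\item[(a)] $\OPT/(k+C)$ if the values are independent;
\item[(b)] $\OPT/(2+\kappa)$ if the values are independent and $k=2$;
\item[(c)] $\OPT/(2k-1)$ for an arbitrary joint law.
\end{itemize}
\end{thm}

For two players and i.i.d.\ values, every SPE gives equal payoffs \cite{GPR}. Part (a) gives an approximate version for any $k$. The payoffs $\gamma_1,\dots,\gamma_k$ of an NE are at least $\OPT/(k+C)$ and sum to at most $\OPT$, so $\sum_i|\gamma_i-\OPT/k|\le 2C\cdot\OPT/k$.

\subsection{Comparison of the two model variants}\label{sec:comparison}

\begin{thm}\label{thm:comparison}
For all $k$ and $n$ and every joint law of the values, each player can secure $\ON/k$ under full recall. Hence every NE with recall has at least the welfare of every strategy profile without recall.
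\end{thm}

For independent values, Alaei \cite{A14} proved that $\ON\ge(1-1/\sqrt{k+3})\,\OPT$. Every NE with recall therefore collects at least this fraction of $\OPT$, which is an explicit bound for moderate $k$.

\subsection{Efficiency of equilibria}\label{sec:eff}
\begin{definition}
The price of anarchy $\PA_k$ of a class of instances is the supremum of the ratio of $\OPT$ to the welfare of the worst SPE. The supremum is over all horizons and all $k$-player instances in the class that have an SPE and satisfy $\OPT>0$. The price of stability $\PS_k$ uses the best SPE instead. The superscripts $\mathrm{iid}$, $\mathrm{ind}$ and $\mathrm{cor}$ denote i.i.d., independent and arbitrary values.
\end{definition}

Since cooperating players can obtain $\OPT$, the price of stability is also the prophet ratio of \cite{GPR}.

\begin{thm}\label{thm:eff}
\begin{itemize}
\item[(a)] There are absolute constants $c,C>0$ such that, for all large $k$,
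\[ 1+\frac ck\ \le\ \PS^{\mathrm{iid}}_k\ \le\ \PA^{\mathrm{ind}}_k\ \le\ 1+\frac Ck . \]
The upper bound holds for every $k$.
\item[(b)] $\PA_2^{\mathrm{ind}}=1+\kappa/2\approx1.078$.
\item[(c)] $\PA_k^{\mathrm{cor}}=2-1/k$ for every $k$.
\end{itemize}
The same statements hold with NE in place of SPE.
\end{thm}

When $k=2$, the strategies of Proposition~\ref{prop:secure} and Section~\ref{sec:example} request at most one item before period $n$. So (b) also holds under the rules of \cite{GPR}. For i.i.d.\ values it is only an upper bound.

\subsection{Example: single requests}\label{sec:single}
Suppose that requests before period $n$ are limited to one item, while several items can still be awarded at once. We show that the price of anarchy then does not tend to $1$.

Let $k=10\ell$ with $\ell\ge2$, and let $\varepsilon>0$ be small. The arrivals are, in order: $\ell$ zeros; $2\ell$ items of value $1/2$; $8\ell$ ones; a prize worth $k/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise; and a last zero. Consider the following play.
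\begin{itemize}
\item In each of the first $\ell$ periods, everybody requests the new zero. The remaining $9\ell$ players then pass until the prize is revealed.
\item If the prize is positive, everybody requests it. Otherwise each player requests a uniformly random item of value $1$.
\item If a single player passes in one of the first $\ell$ periods, everybody passes from then on until the prize is revealed. If it is positive, everybody requests it. If it is zero, the players cover each item of value $1$ with one or two requests, and the deviator shares his item with another player.
\end{itemize}
In all other subgames fix any SPE, which exists because the game is finite.

Once the prize is revealed, these requests are best responses. A positive prize outweighs everything else. With uniform requests, a player who loses is in the same position as if he had passed. In the punishment, a player who shares an item gets $3/4$ and cannot get more elsewhere.

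While $j$ players are waiting, each expects at least $k/j\ge1$, so nobody gains by leaving. Finally, consider one of the first $\ell$ periods, with $j$ players present. As $\varepsilon\to0$, complying gives $(k+8.5\ell)/j\ge k/j+0.85$. Passing gives $k/(j-1)+0.75$, which is smaller. We therefore have an SPE. Its welfare tends to $18.5\ell$ and $\OPT$ tends to $19\ell$, so the price of anarchy is at least $38/37$ for every $\ell\ge2$.

\section{Proofs}\label{sec:proofs}

\subsection{Omitted proofs from Section~\ref{sec:secure}}
Inductions over states go backward in $t$ and, for fixed $t$, upward in $j$. In a state $(j,S,t)$, put $R=S\cup\{X_{t+1},\dots,X_n\}$. The prophet's value in this state is
\[ \Phi_j(S,t)=\EE[T_j(R)\mid X_1,\dots,X_t]. \]

\begin{lemma}\label{lem:basic}
The function $V_j(S,t)$ is nondecreasing in $S$ for the domination order, and
\[ \EE\big[R[j]\mid X_1,\dots,X_t\big]\le V_j(S,t)\le\Phi_j(S,t)/j. \]
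\end{lemma}
\begin{proof}
All three claims are clear for $t=n$, and we argue by induction. Adding a given item and removing the best item both preserve domination, and $B_j$ is nondecreasing in $u$ and $S[1]$. This gives monotonicity. The first term of \eqref{eq:V} satisfies both bounds by the tower property. The second satisfies the lower bound, because $B_j\ge u$ and because, after one element is deleted from $R$, the $(j-1)$-th largest is at least $R[j]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:secure}]
In period $n$ each player expects $T_j(S)/j$. Let $t<n$, and assume the claim for period $t+1$. For $t=0$ nobody moves, and the first term of \eqref{eq:V} gives the claim. Otherwise define
\[ v_r=\min_{0\le i\le r}V_{j-i}(S^{(i)},t),\qquad 0\le r\le j-1 . \]
For $r\le j-2$ we have
\begin{equation}\label{eq:vr}
v_{r+1}\le v_r\le v_{r+1}+\frac{(S[r+1]-v_{r+1})^+}{j-r}.
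\end{equation}
Indeed, either $v_{r+1}=v_r$, or the right-hand side equals $B_{j-r}(S^{(r)},t)$.

Let $m$ be the least $r$ with $S[r+1]\le v_r$. Lemma~\ref{lem:basic} gives $v_{j-1}\ge S[j]$, so $m\le j-1$. Our player requests the $m$ best items. By \eqref{eq:vr}, $S[r+1]\le v_r$ forces $v_{r+1}=v_r$. Hence $v_r=v_m$ for all $r\ge m$.

Fix the requests of the opponents, and reveal the random order one player at a time. We claim that if our player has not been called and $r$ opponents have been served, then his conditional expected payoff is at least $v_r$. At the start of the period this gives $v_0=V_j(S,t)$.

First let $r\ge m$. Any item he receives is worth at least $S[m]>v_{m-1}\ge v_m$. If he receives none, the period ends with some $r'\ge m$ opponents served and a pool that dominates $S^{(r')}$. By the induction hypothesis, \eqref{eq:V} and monotonicity, he then secures $v_{r'}=v_m$.

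For $r<m$ we use induction on the number of uncalled players. Our player is called next with probability $q\ge1/(j-r)$, and then he receives at least $S[r+1]>v_{r+1}$. Otherwise he expects at least $v_{r+1}$. His expected payoff is thus at least $v_{r+1}+q(S[r+1]-v_{r+1})$, which is at least $v_r$ by \eqref{eq:vr}.
\end{proof}

\begin{remark}
The proposition also holds with single requests if awards are made one at a time, each to a uniformly drawn requester, and requests are renewed before the next award. The player requests the best item exactly when $S[1]>V_j(S,t)$. Inequality \eqref{eq:vr} with $r=0$ gives the induction step. Theorems~\ref{thm:main} and~\ref{thm:comparison} therefore hold for this rule too.
\end{remark}

\subsubsection{An auxiliary sequence of sales}
We now unfold the recursion. Fix an initial state $(k,S_0,t_0)$, and write $V=V_k(S_0,t_0)$ and $\Phi=\Phi_k(S_0,t_0)$. All expectations are conditional on this state.

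From a state $(j,S,t)$, proceed as follows. If $t=n$ or $V_j(S,t)=B_j(S,t)$, perform \emph{sale $j$} and move to $(j-1,S^{(1)},t)$. Otherwise move to $(j,S\cup\{X_{t+1}\},t+1)$. The sales occur in the order $k,k-1,\dots,1$.

If sale $j$ occurs in the state $(j,S,\tau_j)$, put
\begin{gather*}
a_j=S[1],\qquad \bar V_j=V_j(S,\tau_j),\qquad \bar\Phi_j=\Phi_j(S,\tau_j),\qquad u_j=V_{j-1}(S^{(1)},\tau_j),\\
p_j=\max(a_j,u_j),\qquad R_j=S\cup\{X_t:t>\tau_j\},\qquad y_j=R_j[j],
\end{gather*}
with $u_1=0$. We call $p_j$ the \emph{price} of the sale. The value $y_j$ is the worst item that a prophet would still select. Each $\tau_j$ is a stopping time, and $\EE_j$ and $\PP_j$ denote conditioning on the values up to $\tau_j$. Define the \emph{loss} and the \emph{gain} by
\[ L=\sum_{j=1}^k(y_j-p_j)^+,\qquad G=\sum_{j=1}^k\big(p_j-\max(a_j,y_j)\big)^+ . \]

\begin{lemma}\label{lem:sales}
We have $p_j\ge\bar V_j\ge\max(u_j,\EE_jy_j)$ and $\EE\bar V_j\le V$. Moreover,
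\begin{equation}\label{eq:identity}
\Phi-kV=\EE L-\EE G .
\end{equation}
\end{lemma}
\begin{proof}
At each sale $j\bar V_j=p_j+(j-1)u_j$, also when $\tau_j=n$. Thus $p_j\ge\bar V_j\ge u_j$, and Lemma~\ref{lem:basic} gives $\bar V_j\ge\EE_jy_j$. Between sales the first term of \eqref{eq:V} attains the minimum. By optional stopping, $V=\EE\bar V_k$, and $u_j=\EE_j\bar V_{j-1}$ for $j\ge2$. It follows that $\EE\bar V_j\le V$ and $\EE\sum_jp_j=kV$.

The multiset $R_{j-1}$ is $R_j$ without $a_j$, so $T_j(R_j)-T_{j-1}(R_{j-1})=\max(a_j,y_j)$. Hence $\Phi-kV=\EE\sum_j(\max(a_j,y_j)-p_j)$. Since $p_j\ge a_j$, splitting each term into its positive and negative parts gives \eqref{eq:identity}.
\end{proof}

By Proposition~\ref{prop:secure}, each part of Theorem~\ref{thm:main} follows from an upper bound on $\Phi/V$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The last sale occurs in period $n$, so $y_1=p_1$. Therefore $\EE L\le\sum_{j\ge2}\EE y_j\le(k-1)V$, and
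\begin{equation}\label{eq:crude}
\Phi\le(2k-1)V
\end{equation}
for every initial state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Condition on the values up to $\tau_2$. Let $Y_1\ge Y_2$ be the two largest future values, and put $\mu=\EE_2Y_1$ and $\pi(x)=\PP_2(Y_1>x)$. We have $p_2\ge\bar V_2\ge u_2\ge\mu$, and no item of the pool exceeds $p_2$. Hence $L\le(Y_2-\mu)^+$.

Consider independent events with probabilities $q_i$ whose union has probability $\pi<1$. Exactly one of them occurs with probability
\[ (1-\pi)\sum_i\frac{q_i}{1-q_i}\ge-(1-\pi)\ln(1-\pi). \]
So $\PP_2(Y_2>x)\le\varphi(\pi(x))$, where $\varphi(1)=1$. We may assume $\pi(\mu)>0$, since otherwise $L=0$. The function $\varphi$ is convex and vanishes at $0$, and $\int_\mu^\infty\pi=\mu-\int_0^\mu\pi\le\mu(1-\pi(\mu))$. Therefore
\[ \EE_2L\le\frac{\varphi(\pi(\mu))}{\pi(\mu)}\int_\mu^\infty\pi(x)\,dx\le\kappa\mu\le\kappa\bar V_2 . \]
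By \eqref{eq:identity}, $\Phi\le(2+\kappa)V$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(a)}\label{sec:proofmain}
Fix an integer $\bar k$. Let $K\ge0$ be the least number such that
\begin{equation}\label{eq:K}
\Phi_j(S,t)\le(j+K)\,V_j(S,t)
\end{equation}
in every state with $j\le\bar k$ of every independent instance. It is finite by \eqref{eq:crude}. We take any such state as the initial state $(k,S_0,t_0)$, and prove that $\Phi-kV\le(C_1+K/2)V$ for an absolute constant $C_1$. This gives $K\le2C_1$ for every $\bar k$, as required.

We group the sales into phases in which the number of players is halved. The loss in a phase is the number of displaced items times their distance to the price. Lemma~\ref{lem:width} bounds this distance by the expected shortage of items at the levels below the price. Lemma~\ref{lem:critical} charges the loss to those levels. Lemma~\ref{lem:sum} shows that each level receives a bounded charge over all phases together.

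\paragraph{Notation.}
Let $J_0$ be a large power of two, to be chosen at the end. All constants in $O(\cdot)$ are absolute. In particular, they do not depend on $J_0$ or $K$. For each power of two $J$ with $J_0<J<2k$, \emph{phase $J$} consists of the sales $j$ with $J/2<j\le\min(J,k)$. The phases cover all sales $j>J_0$. Put
\[ s=s_J=\lceil\sqrt J\rceil,\qquad w=w_J=J^{3/5}. \]
We take $J_0$ large enough that $4\le2s\le w\le J/8$ in every phase.

For a level $x\ge0$, let $N_j(x)$ be the number of elements of $R_j$ larger than $x$, and let
\[ \nu_j(x)=\EE_jN_j(x),\qquad Z_j(x)=N_j(x)-j,\qquad D_j(x)=\EE_j\big(j-N_j(x)\big)^+ . \]
Thus $Z_j(x)$ is the realized surplus of items above $x$, and $D_j(x)$ is the expected shortage. The surplus is nonincreasing in $x$, and
\begin{equation}\label{eq:Z}
Z_{j-1}(x)=Z_j(x)+\one\{a_j\le x\},\qquad\qquad y_j>x\iff Z_j(x)\ge0 .
\end{equation}
Under $\PP_j$, the count $N_j(x)$ is a sum of independent Bernoulli variables, some of them constant. This remains true for a level that is known at time $\tau_j$, such as $p_j$. We use the following standard estimates.

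\begin{lemma}\label{lem:bern}
Let $N$ be a sum of independent Bernoulli variables with mean $\nu$ and variance $\sigma^2$. In \textup{(b)} and \textup{(d)}, let $J/2<j\le J$.
\begin{itemize}
\item[(a)] $\EE\min(N,j)\ge\frac12\min(\nu,j)$ for every integer $j\ge1$.
\item[(b)] If $\nu\ge j+w$, then $\PP(N<j)=O(J^{-5})$.
\item[(c)] If $\nu+w/2\le m\le2J$, then $\PP(N\ge m)=O(J^{-6})\min(\nu,1)$.
\item[(d)] If $\nu\ge j-w$, then $\EE(j-N)^+\le2w$.
\item[(e)] $\max_m\PP(N=m)=O(1/\sigma)$.
\item[(f)] If $\rho\ge\max(1,\sigma)$ and $|\theta|\le2$, then $\EE e^{\theta(N-\nu)/\rho}\le e^8$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\min(N,j)\ge j(1-(1-1/j)^N)$, whose mean is at least $j(1-e^{-\nu/j})$.

(b) The Chernoff bound gives $\exp(-(\nu-j)^2/(2\nu))\le\exp(-J^{1/5}/4)$.

(c) A union bound over the summand that equals $1$ gives $\PP(N\ge m)\le\min(\nu,1)\,\PP(N\ge m-1)$. By Bernstein's inequality, the last probability is at most $\exp(-(w/2-1)^2/(4J))$.

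(d) Lowering the parameters increases the shortage, so we may assume $\nu=j-w$. Then $\EE(j-N)^+\le w+\sigma\le w+\sqrt J$.

(e) Use Fourier inversion and $|\EE e^{i\theta N}|\le\exp(-2\sigma^2\sin^2(\theta/2))$.

(f) Apply $e^z\le1+z+2z^2$, which holds for $|z|\le2$, to each centered summand.
\end{proof}

By Lemma~\ref{lem:bern}(a) and \eqref{eq:crude},
\begin{equation}\label{eq:mass}
\int_0^\infty\min(\nu_j(x),j)\,dx\le2\bar\Phi_j\le4j\bar V_j .
\end{equation}
Let $j$ be in phase $J$, let $q$ be a level known at time $\tau_j$, and let $m$ be an integer with $\nu_j(q)+w/2\le m\le2J$. Lemma~\ref{lem:bern}(c) and \eqref{eq:mass} give
\begin{equation}\label{eq:tail}
\EE_j\big(R_j[m]-q\big)^+=\int_q^\infty\PP_j(N_j(x)\ge m)\,dx=O(J^{-5})\,\bar V_j .
\end{equation}

Call a sale $j$ of phase $J$ \emph{scarce} if $\nu_j(p_j)<j-w$, \emph{abundant} if $\nu_j(p_j)>j+w$, and \emph{critical} otherwise. Its type is known at time $\tau_j$. By Lemma~\ref{lem:bern}(d),
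\begin{equation}\label{eq:D}
D_j(x)\le2w\quad\text{for all }x\le p_j,\text{ unless sale $j$ is scarce.}
\end{equation}

\begin{lemma}\label{lem:noncritical}
If sale $j$ of phase $J$ is not critical, then $\EE_j(y_j-p_j)^+=O(J^{-5})\bar V_j$. If it is scarce, the same bound holds for $\EE_j(R_j[j-s]-p_j)^+$.
\end{lemma}
\begin{proof}
For a scarce sale, apply \eqref{eq:tail} with $q=p_j$ and $m=j-s$, and note that $y_j\le R_j[j-s]$. For an abundant sale, the inequalities $\EE_jy_j\le\bar V_j\le p_j$ give
\[ \EE_j(y_j-p_j)^+\le\EE_j(y_j-\bar V_j)^+\le\EE_j(\bar V_j-y_j)^+\le\bar V_j\,\PP_j(N_j(p_j)<j). \]
Lemma~\ref{lem:bern}(b) completes the proof.
\end{proof}

Next let $U_J=R_{J/2}[J/4]$. Each sale removes at most one item, so every sale $j$ of phase $J$ satisfies
\begin{equation}\label{eq:U}
y_j\le R_j[j-s]\le U_J\le R_j[J/4].
\end{equation}
Also $(J/4)\,\EE U_J\le\EE\bar\Phi_{J/2}\le JV$, so that $\EE U_J\le4V$.

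\begin{lemma}\label{lem:width}
There is a random variable $\eta_J\ge0$ with $\EE\eta_J=O(J^{-4})V$ such that, for every sale $j$ of phase $J$,
\[ (U_J-p_j)^+\le\eta_J+\frac{16}J\int_0^{p_j}\big(D_j(x)+K\big)\,dx . \]
\end{lemma}
\begin{proof}
Let $q_j=\min\{x\ge0:\nu_j(x)\le J/8\}$, and let $\eta_J$ be the sum of $(U_J-q_j)^+$ over the phase. The bound on $\EE\eta_J$ follows from \eqref{eq:U} and from \eqref{eq:tail} with $m=J/4$.

For $x<q_j$, Lemma~\ref{lem:bern}(a) gives $\EE_j\min(N_j(x),j)\ge J/16$. Hence
\[ \frac J{16}(q_j-p_j)^+\le\int_{p_j}^\infty\EE_j\min(N_j(x),j)\,dx=\bar\Phi_j-jp_j+\int_0^{p_j}D_j(x)\,dx . \]
Finally $\bar\Phi_j-jp_j\le Kp_j$, by \eqref{eq:K} and $\bar V_j\le p_j$.
\end{proof}

The surplus $Z_k(x)$ depends only on the values, while later surpluses also depend on when the sales occur. The next lemma says that sales turn a large initial shortage into a surplus only on a small set of levels. Let
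\[ M_J=\{x\ge0:\ Z_k(x)<-s_J,\ \text{ and }Z_j(x)\ge0\text{ for some $j$ in phase }J\}, \]
and write $|M_J|$ for its Lebesgue measure.

\begin{lemma}\label{lem:moved}
$\EE|M_J|\le J^{-1/2}\,\EE G+O(J^{-2/5})(1+K)V$.
\end{lemma}
\begin{proof}
Let $x\in M_J$. By \eqref{eq:Z}, there are $s_J$ sales $i$, all in phases $I\ge J$, such that $a_i\le x$ and $-s_J\le Z_i(x)\le-1$. For each of them $\max(a_i,y_i)\le x$.

Suppose that all these sales have $p_i>x$. Then $x$ belongs to at least $s_J$ of the intervals $[\max(a_i,y_i),p_i)$, whose lengths sum to $G$ over all sales. Such levels have measure at most $G/s_J$.

Otherwise $x\in[p_i,R_i[i-s_I])$ for some sale $i$ in some phase $I\ge J$. Fix $I$. By Lemma~\ref{lem:noncritical}, the intervals of the scarce sales have expected total length $O(I^{-4})V$. By \eqref{eq:U}, each other interval lies in $[p_i,U_I)$, and these sets are nested. By Lemma~\ref{lem:width} and \eqref{eq:D}, their union has measure at most
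\[ \eta_I+\frac{16}I(2w_I+K)\,U_I . \]
Its mean is $O(I^{-2/5})(1+K)V$. Summing over the powers of two $I\ge J$ gives the result.
\end{proof}

Let $L_J$ be the sum of $(y_j-p_j)^+$ over the critical sales of phase $J$. With the convention $\max\emptyset=0$, define the \emph{charge} of this phase to the level $x$ as
\[ H_J(x)=\one\{Z_k(x)\ge-s\}\cdot\frac1J\sum_{r=0}^{J-1}\max\{D_j(x):\ j\text{ in phase }J,\ Z_j(x)\ge r\}. \]

\begin{lemma}\label{lem:critical}
$\EE L_J\le O(J^{-1/5})\big((1+K)V+\EE G\big)+16\int_0^\infty\EE H_J(x)\,dx$.
\end{lemma}
\begin{proof}
Let $\mathcal C_r$ be the set of critical sales $j$ of the phase with $Z_j(p_j)\ge r$. The quantity $L_J$ is the total length of the intervals $[p_j,y_j)$ of the critical sales.

Suppose that a level $x$ lies in at least $r+1$ of these intervals. At each corresponding sale we have $Z_j(x)\ge0$ and $a_j\le p_j\le x$, so the sale raises the surplus at $x$ by one. The $(r+1)$-th of these sales in time therefore satisfies $Z_j(p_j)\ge Z_j(x)\ge r$. Thus $x\in[p_j,U_J)$ for some $j\in\mathcal C_r$. Integrating over $x$ and using Lemma~\ref{lem:width}, we get
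\begin{equation}\label{eq:layers}
L_J\le\sum_{r=0}^{J-1}\max_{j\in\mathcal C_r}(U_J-p_j)^+\le J\eta_J+\frac{16}J\sum_{r=0}^{J-1}\max_{j\in\mathcal C_r}\int_0^{p_j}\big(D_j(x)+K\big)\,dx .
\end{equation}

Consider the terms with $r\ge2w$. For a critical sale, \eqref{eq:mass} gives $(j-w)p_j\le4j\bar V_j$, so $p_j\le8\bar V_j$. By \eqref{eq:D}, the integral is then at most $8(2w+K)\bar V_j$. Lemma~\ref{lem:bern}(c) gives $\PP_j(Z_j(p_j)\ge2w)=O(J^{-6})$. Replacing each maximum by a sum, we see that these terms contribute $O(J^{-4})(1+K)V$ to the mean of \eqref{eq:layers}.

There are at most $3w$ terms with $r<2w$. If $j\in\mathcal C_r$, then $p_j<y_j\le U_J$, and every $x<p_j$ satisfies $Z_j(x)\ge r\ge0$. Such a level either belongs to $M_J$ or has $Z_k(x)\ge-s$. Using \eqref{eq:D} on $M_J$, we bound the contribution of these terms by
\[ \frac{48w}J\big(KU_J+2w|M_J|\big)+16\int_0^\infty H_J(x)\,dx . \]
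Since $w/J=J^{-2/5}$ and $w^2/J=J^{1/5}$, the result follows from $\EE U_J\le4V$ and Lemma~\ref{lem:moved}.
\end{proof}

It remains to add up the charges. A level receives a large charge in phase $J$ only if its initial surplus is within about $\sqrt J$ of zero. This is unlikely when $\sqrt J$ is small compared with the fluctuations of that surplus.

\begin{lemma}\label{lem:sum}
$\sum_J\int_0^\infty\EE H_J(x)\,dx=O(V)$, where the sum is over all phases.
\end{lemma}
\begin{proof}
Fix $x$ and omit it from the notation. Let $\nu$ and $\sigma^2$ be the mean and variance of $N_k$ in the initial state. We show that
\begin{equation}\label{eq:level}
\sum_J\EE H_J=O\big(\min(\nu,k)/k\big).
\end{equation}
This suffices: by Lemma~\ref{lem:bern}(a) and \eqref{eq:crude}, the integral of $\min(\nu,k)/k$ over $x$ is at most $2\Phi/k\le4V$.

Put $F_t=\sum_{i>t}\big(\one\{X_i>x\}-\PP(X_i>x)\big)$, so that $N_j-\nu_j=F_{\tau_j}$. Fix a phase $J$. Let $t_J$ be the first $t\ge t_0$ with $\sum_{i>t}\PP(X_i>x)\le2J$. This time is deterministic. Set
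\[ \rho=\max\big(1,\min(\sigma,\sqrt{2J})\big),\qquad \Xi=\max_{t_J\le t\le n}e^{F_t/\rho}. \]
For $t\ge t_J$, the variance of $F_t$ is at most $\rho^2$. Read backward from $t=n$, the sequence $F_t$ is a martingale. Doob's $L^2$ inequality and Lemma~\ref{lem:bern}(f) give $\EE\,\Xi^2\le4e^8$.

Let $j$ be in phase $J$. If $\tau_j<t_J$, then $\nu_j>2J$, and Lemma~\ref{lem:bern}(b) gives $D_j=O(J^{-4})$. If $\tau_j\ge t_J$, we use $z^+\le\rho e^{z/\rho}$, Lemma~\ref{lem:bern}(f) and $j-\nu_j=F_{\tau_j}-Z_j$ to obtain
\[ D_j\le e^8\rho\,e^{(j-\nu_j)/\rho}\le e^8\rho\,\Xi\,e^{-Z_j/\rho}. \]
By \eqref{eq:Z} we have $Z_j\ge Z_k$. So $Z_j\ge r\ge0$ implies $Z_j\ge(r+Z_k^+)/2$. Since $\sum_{r\ge0}e^{-r/(2\rho)}\le3\rho$, it follows that
\[ H_J\le\one\{Z_k\ge-s\}\Big(O(J^{-4})+O(\rho^2/J)\,\Xi\,e^{-Z_k^+/(2\rho)}\Big). \]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:H}
\EE H_J=O(J^{-4})\,\PP(Z_k\ge-s)+O(\rho^2/J)\sqrt{Q_J},\qquad Q_J=\EE\big[\one\{Z_k\ge-s\}\,e^{-Z_k^+/\rho}\big].
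\end{equation}

If $J\ge\sigma^2$, this is $O(\max(1,\sigma^2)/J)$. If $J<\sigma^2$, then Lemma~\ref{lem:bern}(e) gives $Q_J=O((s+\rho)/\sigma)$. Since $\rho^2\le2J$, we get $\EE H_J=O(J^{-4})+O((J/\sigma^2)^{1/4})$. Both bounds sum geometrically over the powers of two in their ranges. Hence $\sum_J\EE H_J=O(1)$, which proves \eqref{eq:level} when $\nu\ge k/8$.

Now let $\nu<k/8$. Since $s\le k/2$, the Chernoff bound gives
\[ Q_J\le\PP(Z_k\ge-s)\le\PP(N_k\ge k/2)\le(2e\nu/k)^{k/2}. \]
Here $2e\nu/k<e/4<1$, and $k\ge4$ whenever there is a phase. By \eqref{eq:H}, each phase has $\EE H_J=O\big((\nu/k)(e/4)^{k/4}\big)$. There are at most $\log_2(2k)$ phases, so \eqref{eq:level} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The sales $j\le J_0$ contribute at most $\sum_{j\le J_0}\EE y_j\le J_0V$ to $\EE L$. The noncritical sales of all phases contribute $O(V)$ by Lemma~\ref{lem:noncritical}. Lemmas~\ref{lem:critical} and~\ref{lem:sum} bound the critical sales. Altogether,
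\[ \EE L\le J_0V+O(V)+O(J_0^{-1/5})\big((1+K)V+\EE G\big). \]
Choose the absolute constant $J_0$ so that the last coefficient is at most $1/2$. Then \eqref{eq:identity} gives $\Phi-kV\le(C_1+K/2)V$ for an absolute constant $C_1$. The initial state was arbitrary, so $K\le C_1+K/2$. Thus, with $C=2C_1$,
\begin{equation}\label{eq:final}
\Phi_j(S,t)\le(j+C)\,V_j(S,t)
\end{equation}
in every state of every independent instance.
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:comparison}}
\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $A_j(t)$ be the value, given $X_1,\dots,X_t$, of a planner without recall who may pick at most $j$ of the later items. Thus $A_0(t)=A_j(n)=0$, $A_k(0)=\ON$, and
\[ A_j(t)=\EE\big[\max\{X_{t+1}+A_{j-1}(t+1),\,A_j(t+1)\}\mid X_1,\dots,X_t\big]. \]
A planner with $j-1$ picks can imitate one with $j$ picks and skip the pick whose number he draws uniformly in advance. Hence $A_{j-1}(t)/(j-1)\ge A_j(t)/j$ for $j\ge2$.

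We prove by induction that
\[ jV_j(S,t)\ge T_i(S)+A_{j-i}(t)\qquad\text{for }0\le i\le j . \]
This is clear for $t=n$. For $t<n$, the induction hypothesis shows that $jV_j(S\cup\{X_{t+1}\},t+1)$ is at least $T_i(S)+A_{j-i}(t+1)$. If $i<j$, it is also at least $T_i(S)+X_{t+1}+A_{j-i-1}(t+1)$. Taking the conditional expectation of the larger bound handles the first term of \eqref{eq:V}.

For the second term, let $j\ge2$ and $u=V_{j-1}(S^{(1)},t)$. If $i\ge1$, then
\[ jB_j(S,t)\ge S[1]+(j-1)u\ge S[1]+T_{i-1}(S^{(1)})+A_{j-i}(t)=T_i(S)+A_{j-i}(t). \]
If $i=0$, then $jB_j(S,t)\ge ju\ge jA_{j-1}(t)/(j-1)\ge A_j(t)$.

In particular $kV_k(\emptyset,0)\ge\ON$, and Proposition~\ref{prop:secure} applies.
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:eff}}
The three upper bounds in Theorem~\ref{thm:eff} follow from Theorem~\ref{thm:main} and hold for every NE. The lower bound in (b) is the example of Section~\ref{sec:example}. We prove the two other lower bounds.

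\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:eff}(c)]
Let $X_1=\dots=X_{k-1}=1$ and $X_k=\dots=X_{2k-1}=Y$, where $Y=1/\varepsilon$ with probability $\varepsilon$ and $Y=0$ otherwise. Before period $k$, let every present player request the whole pool. From period $k$ on, let the players follow any SPE.

Consider a subgame that starts before period $k$ with $j$ players. Exactly $j-1$ of the first $k-1$ items are in the pool or still to come. Whatever one player does, all of them are taken by the end of period $k-1$. He either receives one of them, or is left alone with optimal expected payoff $\EE Y=1$. So the profile is an SPE, and its welfare is $k$. On the other hand, $\OPT=k+(1-\varepsilon)(k-1)$, which tends to $2k-1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:eff}(a)]
Let $k$ be large. By the Berry--Esseen theorem, there is an absolute constant $c_0>0$ such that every binomial variable $W$ with variance at least $k/5$ satisfies $\PP(W\le\EE W-7\sqrt k)\ge c_0$. Put $\delta=c_0/(2\sqrt k)$ and $n=2k$, and let the values be i.i.d.\ with
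\[ \PP(X=1)=\tfrac12,\qquad\PP(X=1-\delta)=k^{-1/2},\qquad\PP(X=0)=\tfrac12-k^{-1/2}. \]
The game is finite, so it has an SPE. Fix any NE. We show that it loses at least a positive constant.

For $k/4<t\le k$, let $\mathcal E_t$ be the event that
\begin{itemize}
\item for each $i\le t$, the number of ones among the first $i$ items is within $\sqrt k$ of $i/2$;
\item the value $1-\delta$ occurs at least $\sqrt k/8$ times in the first $\lfloor k/4\rfloor$ periods, and at most $2\sqrt k$ times in the first $t$ periods.
\end{itemize}
These events decrease with $t$. Kolmogorov's and Chebyshev's inequalities give $\PP(\mathcal E_k)\ge3/4-o(1)$.

Say that a player has \emph{settled} if he has left with a value below $1$. Call a period $t\in(k/4,k]$ \emph{tempting} if $\mathcal E_t$ holds and fewer than $\sqrt k/8$ players have settled before it.

Let $(j,S,t)$ be the state in a tempting period. Then $j\ge k/3$ and $S[1]\ge1-\delta$. The number $W$ of nonzero future values is binomial, with variance at least $k/5$ and mean at most $k-t/2+2\sqrt k$. The number of nonzero items in the pool or still to come, minus $j$, is at most
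\[ \big(t/2+3\sqrt k\big)+W-k+\sqrt k/8\ \le\ W-\EE W+6\sqrt k . \]
It is therefore at most $-\sqrt k$ with probability at least $c_0$. Hence $\Phi_j(S,t)\le j-c_0\sqrt k$, and
\[ S[1]\ge1-\delta\ge\Phi_j(S,t)/j+\delta\ge V_j(S,t)+\delta . \]

Take a history of positive probability that leads to this state, and let $\pi$ be the probability that everybody passes there. Suppose that one player switches to the strategy of Proposition~\ref{prop:secure}. By the proof of that proposition, he expects at least $V_j(S,t)$ for each choice of requests by the others. His request contains the best item, so he receives $S[1]$ if they all pass. His conditional equilibrium payoff is thus at least $V_j(S,t)+\pi\delta$. The payoffs of the $j$ present players sum to at most $\Phi_j(S,t)$. By \eqref{eq:final} and $V_j\le1$, we get $j\pi\delta\le C$, so $\pi=O(k^{-1/2})$. The expected number of tempting periods without an award is therefore $O(\sqrt k)$.

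Suppose that $\mathcal E_k$ holds and that fewer than $\sqrt k/8$ players have settled by the end of period $k$. Then all periods in $(k/4,k]$ were tempting, while at most $k/2+2\sqrt k$ items were awarded. So at least $k/5$ tempting periods had no award. By Markov's inequality, this has probability $O(k^{-1/2})$. Consequently, with probability at least $1/2$, the event $\mathcal E_k$ holds and at least $\sqrt k/8$ players have settled by the end of period $k$.

The last $k$ values are independent of the play up to that time. By the central limit theorem, they include at least $k/2+\sqrt k$ ones with probability at least an absolute constant $c_1>0$. When both events occur, the prophet collects $k$ and the players collect at most $k-\delta\sqrt k/8=k-c_0/16$. The players never collect more than the prophet, so the welfare is at most $\OPT-c_0c_1/32$. Since the welfare is also at most $k$, the ratio is at least $1+c/k$ with $c=c_0c_1/32$.
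\end{proof}

\begin{thebibliography}{9}
\bibitem{A14} S.~Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2):930--972, 2014.
\bibitem{EFK20} T.~Ezra, M.~Feldman and R.~Kupfer. On a competitive secretary problem with deferred selections. In \emph{IJCAI}, 2021. arXiv:2007.07216.
\bibitem{EFK21} T.~Ezra, M.~Feldman and R.~Kupfer. Prophet inequality with competing agents. In \emph{SAGT}, 2021. arXiv:2107.00357.
\bibitem{GPR} F.~Gensbittel, D.~Pizarro and J.~Renault. Competition and recall in selection problems. \emph{Dynamic Games and Applications}, 14(4):806--845, 2024. arXiv:2108.04501.
\bibitem{HKS07} M.~T.~Hajiaghayi, R.~Kleinberg and T.~Sandholm. Automated online mechanism design and prophet inequalities. In \emph{AAAI}, 2007.
\bibitem{IKM06} N.~Immorlica, R.~Kleinberg and M.~Mahdian. Secretary problems with competing employers. In \emph{WINE}, 2006.
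\bibitem{KL15} A.~Karlin and E.~Lei. On a competitive secretary problem. In \emph{AAAI}, 2015.
\bibitem{KS78} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, pages 197--266. Dekker, 1978.
\bibitem{RX94} A.~E.~Roth and X.~Xing. Jumping the gun: imperfections and institutions related to the timing of market transactions. \emph{American Economic Review}, 84(4):992--1044, 1994.
\end{thebibliography}
\end{document}
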